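\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\T}{{\mathtt{T}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bG}{\mathbf{G}}
\allowdisplaybreaks

\title{Permutation tests with the optimal error in rejection probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how accurately a permutation test can hold its level when $k$ populations have equal means but unequal distributions. We construct a randomized prepivoted statistic whose permutation distribution is exactly uniform for every data set, and which is asymptotically equivalent to the Gaussian prepivoted statistic. If the populations have $s>2$ moments and lie within weighted total variation distance $\Delta$ of one another, its error in rejection probability is $O(\Delta n^{1-s/2})$ in general and $O(\Delta^2n^{2-s})$ for two-sided statistics. For bounded populations the error is zero once $n$ is large. No smoothness of the distributions is assumed, and the test does not depend on $s$ or $\Delta$. For the usual statistics, lower bounds show that no test with the same local power can improve either rate. The rates in $n$ extend to smooth functions of means and to medians.
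\end{abstract}

\maketitle

\section{Introduction}

A permutation test is exact when the populations being compared are identical, but it can fail even asymptotically when they only share a parameter (Romano, 1990). Studentization often repairs this (Janssen, 1997; Chung and Romano, 2013). Building on Beran (1988) and Chung and Romano (2016), Fogarty (2021) gave a general repair, which is to transform the statistic by an estimate of its distribution function before permuting it. His Theorem 2 shows that the sampling and permutation distributions of the prepivoted statistic then both tend to the uniform law. His Theorem 4 shows that bootstrap prepivoting of an asymptotic pivot reduces the error by a further factor $n^{-1/2}$, provided that the sampling, permutation and bootstrap distributions have suitable expansions. For a difference in means he obtains errors $O(n^{-1})$ with more than eight moments and $O(n^{-3/2})$ with more than ten, under a continuity assumption. Each further order costs another layer of resampling. He also asks what permuting gains when the populations are similar but not identical.

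This paper finds the best accuracy available to any test with the usual local power, and attains it with a permutation test. For populations with $s>2$ moments at distance $\Delta$, the minimax error in rejection probability has order
\[
\Delta n^{1-s/2}\quad\text{for one-sided tests},\qquad \Delta^2n^{2-s}\quad\text{for two-sided tests}.
\]
One construction achieves this for all real $s>2$ and all $\Delta$, including for lattice data. Its permutation distribution is exactly uniform, so it needs no assumption on the permutation distribution or on the mixture of the populations.

Two lines of work on the one-sample mean are close to ours. Hall and Jing (1995) bound the coverage accuracy of confidence intervals uniformly over moment classes. They show that the order of their bounds is attained by the normal approximation with three moments, and by Edgeworth correction for smooth distributions with four, and they note the extension to more moments. The exponent $1-s/2$ is thus familiar for integer $s$ and smooth distributions. For bounded data, Romano and Wolf (2000) showed that finite-sample validity is compatible with first-order efficiency; see also Ming et al.\ (2026). Betting methods obtain validity from updates that are affine in each observation (Waudby-Smith and Ramdas, 2024; Vor\'a\v cek and Orabona, 2025), and Martinez-Taboada and Ramdas (2026) make them efficient by imitating a Gaussian experiment.

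We borrow the affine update from betting, but apply it to a whole probability law instead of a wealth. The result is a random walk that follows a normalized sum while remaining exactly Gaussian. Walks that preserve a Gaussian law exactly were used by Liu, Sah and Sawhney (2021) in discrepancy theory, where the signs of the steps are chosen by the algorithm. Two further devices give the sharp rates: a separate treatment of outliers, and a second pass of the walk that squares the error for two-sided statistics. The lower bound quantifies the contamination argument of Bahadur and Savage (1956).

\section{Notation and review}
\subsection{Permutation distributions}

For $i=1,\ldots,k$ let $X_{i1},\ldots,X_{in_i}$ be a sample from $P_i$, with all observations independent. Let $n=\sum_in_i$, let $Z$ be the stacked data, and let $Z_\Pi$ be $Z$ rearranged by an independent uniform permutation. For a statistic $F_n$ write
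\[
H_{F_n}(x,P)=\pr\{F_n(Z)\le x\},\qquad R_{F_n}(x,\hat P)=\pr\{F_n(Z_\Pi)\le x\mid Z\}.
\]
As with Monte Carlo prepivoting, $F_n$ may use auxiliary random numbers, and both probabilities average over them. The permutation test rejects when $F_n(Z)$ exceeds the $1-\alpha$ quantile of $R_{F_n}$. Let $U$ be the uniform distribution function on $[0,1]$. Fix constants $s>2$ and $\Lambda<\infty$.

\begin{condition}\label{c:frac}
For each $i$, $n_i/n\ge1/\Lambda$.
\end{condition}

\subsection{Testing equality of parameters}

Until \S\ref{s:general} the parameter is the mean $\mu_i\in\R^d$ of $P_i$, and the null hypothesis is $\mathcal H_\mu:\mu_1=\cdots=\mu_k$.

\begin{condition}\label{c:mom}
For each $i$, $E|X_{i1}-\mu_i|^s\le\Lambda$, and the covariance matrix $\Sigma_i$ of $P_i$ has eigenvalues at least $1/\Lambda$.
\end{condition}

Let $q=(k-1)d$ and let $\gamma$ be the standard Gaussian law on $\R^q$. Define $q\times d$ matrices $D_i$ by $\sum_iD_ix_i=(x_1-x_k,\ldots,x_{k-1}-x_k)$, so that $\sum_iD_i=0$. Put
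\[
V_n=n^{1/2}\sum_iD_i\bar X_i,\qquad\Omega_n=\sum_i(n/n_i)D_i\Sigma_iD_i^\T .
\]
We consider statistics $T_n=g(V_n,\hat\eta)$ with $g$ continuous. Every contrast is a linear function of $V_n$, so this is the class of Fogarty (2021), with his contrast matrix absorbed into $\hat\eta$. We call $T_n$ \emph{two-sided} if $g(-v,\eta)=g(v,\eta)$ for all $v$ and $\eta$. Throughout,
\[
j=2\ \text{ if $T_n$ is two-sided},\qquad j=1\ \text{ otherwise}.
\]
Let $K(x;\Omega,\eta)=\gamma\{z:g(\Omega^{1/2}z,\eta)\le x\}$. The Gaussian prepivoted statistic is $K_n=K(T_n;\hat\Omega,\hat\eta)$, where $\hat\Omega$ estimates $\Omega_n$.

\section{Prepivoting by a Gaussian walk}
\subsection{A walk that stays exactly Gaussian}\label{s:walk}

For a positive integer $B$ put
\[
\rho=\max(3,\log B),\qquad\kappa=(1-1/\rho)^{1/2},\qquad u_t=t+B/\rho,\qquad a(z)=z1(|z|<\rho).
\]
For $v\in\R^q$ with $\rho|v|\le1/2$ we define a map $\psi_v$ of $\R^q$. Set $\psi_v(z)=z$ if $v=0$ or $|z|\ge\rho$. Otherwise write $e=v/|v|$, $z=z_\perp+xe$ with $z_\perp$ orthogonal to $e$, and $h=(\rho^2-|z_\perp|^2)^{1/2}$. Set $\psi_v(z)=z_\perp+ye$, where $y\in(-h,h)$ solves
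\begin{equation}\label{e:map}
\Phi(y)-|v|\{\phi(y)-\phi(h)\}=\Phi(x).
\end{equation}
Here $\Phi$ and $\phi$ are the standard normal distribution function and density. The left side agrees with $\Phi$ at $\pm h$ and has derivative $(1+|v|y)\phi(y)>0$. Therefore
\begin{equation}\label{e:push}
\psi_v\text{ carries }\gamma\text{ to }\{1+v^\T a(z)\}\gamma(dz).
\end{equation}
This law is affine in $v$, so an independent random $v$ with mean zero leaves $\gamma$ unchanged.

Given inputs $\xi_1,\ldots,\xi_B$, first project each onto the ball of radius $B^{1/2}\rho^{-3}$ about the origin. Draw $S_0$ and $S'$ independently from $\gamma$ and, using the projected inputs, set
\[
v_t=u_t^{-1/2}\xi_t,\qquad S_t=\psi_{v_t}(S_{t-1}),\qquad\W(\xi_1,\ldots,\xi_B)=(1-\rho^{-2})^{1/2}S_B+\rho^{-1}S'.
\]
Induction with \eqref{e:push} proves the following.

\begin{lemma}\label{l:exact}
If the inputs are independent and their projections have mean zero, then $\W(\xi_1,\ldots,\xi_B)$ has law $\gamma$.
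\end{lemma}

We show in the appendix that for standardized inputs $\W$ is close to $B^{-1/2}\sum_t\xi_t$.

\subsection{The prepivoted statistic}\label{s:stat}

Let $L=\lceil\log n\rceil$ and $B=\lfloor n/L^2\rfloor$, with $\rho$ and $\kappa$ as above. Put $\tau=B^{1/2}/(2kL\rho^3)$, which has order $n^{1/2}L^{-5}$.

\emph{Step 1: blocks.} The first $\lceil n_i/L\rceil$ observations of each group form the pilot. From the others form $LB$ blocks, each with $m_i=\lfloor(n_i-\lceil n_i/L\rceil)/(LB)\rfloor$ observations from group $i$, and arrange the blocks in $L$ strings of length $B$. Under Condition~\ref{c:frac}, $m_i=Ln_i/n+O(1)$, so the blocks hold all but a vanishing fraction of each group.

\emph{Step 2: standardization.} Let $\tilde\mu_i$ and $\tilde\Sigma_i$ be the coordinatewise median and empirical covariance of the pilot in group $i$. Let $\tilde\eta$ be any statistic of the pilot, ordinarily $\hat\eta$ recomputed there. Obtain $\tilde\Omega$ from $\sum_i(L/m_i)D_i\tilde\Sigma_iD_i^\T$ by raising eigenvalues below $1/L$ to $1/L$, and put
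\[
A=\tilde\Omega^{-1/2},\qquad W_i=\kappa B^{-1/2}AD_i/m_i,\qquad w=\max_i\|W_i\|.
\]
Note that $\sum_im_iW_i=0$. Replace each observation $X$ in the blocks by
\[
x=(X-\tilde\mu_k)\big/\max\bigl(1,\;n^{-1/4}\max\nolimits_i|\tilde\mu_i-\tilde\mu_k|\bigr),
\]
and call it an outlier if $|x|>\tau$. The denominator serves only to retain power against distant alternatives. The input of a block with group averages $\bar x_1,\ldots,\bar x_k$ is $\xi=L^{1/2}A\sum_iD_i\bar x_i$. If the block has no outlier, then $|\xi|\le2kL\tau=B^{1/2}\rho^{-3}$.

\emph{Step 3: first pass.} For $\bz=(z_1,\ldots,z_L)\in(\R^q)^L$ write $\bar z=L^{-1/2}\sum_rz_r$ and $M=L^{-1}\sum_{r\ne r'}z_rz_{r'}^\T$. Generate $\bG=(G_1,\ldots,G_L)$ as follows, with densities taken relative to $\gamma^L$.
\begin{enumerate}
\item[(i)] If there is no outlier, let $G_r$ be $\W$ applied to the inputs of string $r$, using independent random numbers for different strings.
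\item[(ii)] If there is exactly one outlier $x$, in group $i$, draw $\bG$ from the density
\[
1+\bar z^\T W_ix\,1(w|x||\bar z|\le1).
\]
\item[(iii)] If there are exactly two outliers $x$ and $x'$, in different blocks and in groups $i$ and $i'$, draw $\bG$ from the density $1-Q+\int Q\,d\gamma^L$, where
\[
Q(\bz)=(W_ix)^\T M(W_{i'}x')\,1(2w^2|x||x'|\|M\|\le1).
\]
\item[(iv)] Otherwise draw $\bG$ from $\gamma^L$.
\end{enumerate}
Under Conditions~\ref{c:frac} and~\ref{c:mom}, case (i) has probability tending to one. Conditioning on it biases the inputs slightly. Cases (ii) and (iii) cancel the linear and quadratic effects of that bias.

\emph{Step 4: second pass.} Let $G=\W(G_1,\ldots,G_L)$, where the walk now has $L$ in place of $B$. With $t=g(\tilde\Omega^{1/2}G,\tilde\eta)$, draw $F_n$ uniformly from the interval
\[
[K(t-;\tilde\Omega,\tilde\eta),\,K(t;\tilde\Omega,\tilde\eta)].
\]
This interval is usually a single point. If $n$ is so small that $B$ or some $m_i$ is zero, let $F_n$ be an independent uniform variable.

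\subsection{Exactness}

Write $|P_i-P_k|$ for the total variation measure, and let $\Delta_0=\sum_i|P_i-P_k|(\R^d)$.

\begin{theorem}\label{t:exact}
For every $n$ and every data set, $R_{F_n}(x,\hat P)=U(x)$ for all $x$. For arbitrary $P_1,\ldots,P_k$,
\[
\sup_x|H_{F_n}(x,P)-U(x)|\le(n\Delta_0)^j,
\]
and the same bound holds conditionally on the pilot.
\end{theorem}

The permutation test based on $F_n$ therefore rejects when $F_n>1-\alpha$, and no permutation needs to be drawn. Its level is exactly $\alpha$ when $P_1=\cdots=P_k$. In general its error in rejection probability, maximized over $\alpha$, is $\sup_x|H_{F_n}(x,P)-U(x)|$.

\section{The error in rejection probability}
\subsection{The upper bound}

We measure the dissimilarity of the populations by
\[
\Delta=\sum_i\int(1+|x-\mu_k|^s)\,|P_i-P_k|(dx).
\]
Under $\mathcal H_\mu$ and Condition~\ref{c:mom}, $\Delta\le2k(1+\Lambda)$. We also use a finer quantity, which allows unequal means:
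\[
\varepsilon_n=n\max_i|\mu_i-\mu_k|+n^{1-s/2}\sum_i\int_{|x-\mu_k|>n^{1/4}}|x-\mu_k|^s\,|P_i-P_k|(dx)+e^{-\sqrt n}\Delta_0 .
\]

\begin{theorem}\label{t:main}
Under Conditions~\ref{c:frac} and~\ref{c:mom}, $\sup_x|H_{F_n}(x,P)-U(x)|\le C\varepsilon_n^j$ for every $n$. In particular, under $\mathcal H_\mu$,
\begin{equation}\label{e:main}
\sup_x|H_{F_n}(x,P)-U(x)|\le C\bigl(\Delta n^{1-s/2}\bigr)^j .
\end{equation}
The constants depend only on $k$, $d$, $s$ and $\Lambda$. If $\mathcal H_\mu$ holds and the $P_i$ are supported in a common set of diameter at most $\tau d^{-1/2}$, then $H_{F_n}(x,P)=U(x)$ for all $x$.
\end{theorem}

Nothing is assumed here about $\tilde\eta$. To compare power with Gaussian prepivoting we need the usual consistency requirements.

\begin{condition}\label{c:power}
$\Omega_n$ converges to a matrix $\Omega$, $\hat\Omega$ converges to $\Omega$ in probability, $\hat\eta$ and $\tilde\eta$ converge in probability to a common limit $\eta$, and $K(\cdot\,;\Omega,\eta)$ is continuous.
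\end{condition}

\begin{proposition}\label{p:power}
Let the $P_i$ vary with $n$ subject to Conditions~\ref{c:frac} and~\ref{c:mom}. The following limits hold in probability.
\begin{enumerate}
\item[(a)] If $\varepsilon_n\to0$, as is the case under $\mathcal H_\mu$, then $\tilde\Omega^{1/2}G-V_n\to0$. If Condition~\ref{c:power} also holds, then $F_n-K_n\to0$, both under this sequence and under any sequence contiguous to it.
\item[(b)] If $\max_i|\mu_i-\mu_k|$ is bounded away from zero, then $|G|\to\infty$, and the angle between $\tilde\Omega^{1/2}G$ and $\sum_iD_i\mu_i$ tends to zero.
\end{enumerate}
\end{proposition}

By (a), the test has the local power of Gaussian prepivoting, and the influence of the random numbers vanishes. By (b), it is consistent for the usual one-sided and two-sided statistics.

\subsection{The lower bound}

Let $P_0$ be uniform on $\{-1,1\}^d$. Fix a group $i$ and a coordinate $l$. For real $a$, consider the local alternative in which group $i$ has law $(1+an_i^{-1/2}x_l)P_0(dx)$ and the other groups have law $P_0$.

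\begin{theorem}\label{t:lower}
Suppose Condition~\ref{c:frac} holds and $\Lambda\ge1+d^{s/2}$. Let $\varphi_n$ be any tests, possibly randomized, whose power against these alternatives converges for each $a$ to a limit $\mathcal P(a)$. Then $\mathcal P$ is analytic. If its $p$th derivative at zero is nonzero for some $p\ge1$, then there is $c>0$ such that, for all large $n$ and all $\delta\in(0,1]$,
\[
\sup|E(\varphi_n)-\alpha|\ge c\bigl(\delta n^{1-s/2}\bigr)^p .
\]
The supremum is over populations satisfying $\mathcal H_\mu$, Condition~\ref{c:mom} and $\Delta\le\delta$.
\end{theorem}

For a test with the local power of the one-sided $t$ test we may take $p=1$.

Now suppose that $g(\cdot,\eta)$ is a strictly increasing function of a norm. The limiting acceptance region is then a bounded symmetric convex body $\mathcal A$ in standardized coordinates. The Hessian of $v\mapsto\gamma(\mathcal A-v)$ at zero is negative semidefinite, because this function is maximal there (Anderson, 1955). Its trace $\int_{\mathcal A}(|z|^2-q)\,d\gamma$ is negative, as is seen in polar coordinates from
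\[
\int_0^r(t^2-q)t^{q-1}e^{-t^2/2}\,dt=-r^qe^{-r^2/2}.
\]
The directions given by the pairs $(i,l)$ span $\R^q$, so for some pair we may take $p=2$.

In both cases \eqref{e:main} is optimal in $n$ and in $\Delta$. The comparison is with all tests having the same local power, whether or not they are permutation tests.

\subsection{General parameters}\label{s:general}

Now let $\theta(\cdot)$ be a $d$-dimensional parameter, for observations of any dimension. Consider $\mathcal H_\theta:\theta(P_1)=\cdots=\theta(P_k)$, and define $V_n$ with the estimates $\hat\theta(X_{i1},\ldots,X_{in_i})$ in place of $\bar X_i$.

\begin{condition}\label{c:lin}
For each $i$, as $m\to\infty$,
\[
m^{1/2}\{\hat\theta(X_{i1},\ldots,X_{im})-\theta(P_i)\}=m^{-1/2}\sum_{t\le m}f_i(X_{it})+o_P(1),
\]
where $f_i(X_{i1})$ has mean zero and a finite nonsingular covariance matrix $\Sigma_i$.
\end{condition}

Fix $J\ge0$ and cut each group into batches of size $\ell$, an odd multiple of $3^J$. Let $N$ be the total number of batches. Within a batch, let $\bar\theta_r$ be the average of $\hat\theta$ over $3^r$ disjoint parts of equal size, and put
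\[
Y=\ell^{1/2}\sum_{r=0}^Jc_r\bar\theta_r,\qquad\text{where}\quad\sum_rc_r=1,\quad\sum_rc_r3^{rp}=0\quad(p=1,\ldots,J).
\]
This is classical bias reduction by extrapolation (Schucany, Gray and Owen, 1971). Construct $F_n$ as in \S\ref{s:stat}, treating the $N$ values of $Y$ as the observations and computing $\tilde\eta$ from the data in the pilot batches.

\begin{theorem}\label{t:general}
The batched statistic satisfies $R_{F_n}=U$ for every data set. Fix populations satisfying $\mathcal H_\theta$, and assume Conditions~\ref{c:frac} and~\ref{c:lin}.
\begin{enumerate}
\item[(a)] If $J=0$ and $N\to\infty$ slowly enough, then $\sup_x|H_{F_n}(x,P)-U(x)|\to0$.
\item[(b)] Let $J\ge s/2$ and $\ell\sim n/(\log n)^5$. Then
\[
\sup_x|H_{F_n}(x,P)-U(x)|=O\bigl(n^{j(1-s/2)}\bigr)
\]
in each of the following cases.
\begin{enumerate}
\item[(i)] $\theta(P_i)=h(\mu_i)$ and $\hat\theta=h(\bar X)$, where each $P_i$ has $s$ moments and $h$ has $\lceil s\rceil$ continuous derivatives near each $\mu_i$.
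\item[(ii)] $\theta$ is the median, $\hat\theta$ is the sample median, and the quantile function of each $P_i$ has $\lceil s\rceil$ continuous derivatives near $1/2$.
\end{enumerate}
\end{enumerate}
In both (a) and (b), $F_n-K_n\to0$ in probability under Condition~\ref{c:power}.
\end{theorem}

In contrast with Propositions 1 and 2 of Fogarty (2021), nothing is required of $\hat\theta$ at a mixture of the populations, and no rate of convergence is required of $n_i/n$.

\section{Examples}
\subsection{Nonparametric Behrens--Fisher}

Take $k=2$, $d=1$ and $g(v)=v$. The errors $O(n^{-1})$ and $O(n^{-3/2})$, obtained by Fogarty (2021, \S5.2) with more than eight and ten moments and a continuous population, now hold with four and five moments and no continuity. Eight and ten moments give $O(n^{-3})$ and $O(n^{-4})$. For $g(v)=|v|$ all these rates are squared, so three moments already give $O(n^{-1})$. With exponential tails, $\varepsilon_n=O\{\exp(-cn^{1/4})\}$.

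\subsection{Multivariate and $k$-sample statistics}

The pooled and unpooled Hotelling statistics, the maximum absolute $t$ statistic, the analysis of variance statistic and the Tukey--Kramer statistic are increasing functions of norms of $V_n$. For each of them the error is $O(\Delta^2n^{2-s})$, and this rate is optimal.

\subsection{Medians}

Fogarty (2021, \S A.2) notes that bootstrap prepivoting gives no higher-order improvement for medians. If the densities are positive and infinitely differentiable near the common median, Theorem~\ref{t:general} gives any prescribed polynomial order of accuracy, with no moment assumption.

\section{Discussion}

For means, the attainable accuracy of a test is set by the tails of the populations and by their dissimilarity. Skewness and lattice structure impose no further limit, and neither does the requirement of exactness under equal distributions. The factor $\Delta^j$ is the most that any test can gain from similarity. We do not show that the bootstrap prepivoted test itself gains this factor.

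The results have limits. The test is randomized, as a test of exact level must be for discrete data. The tuning in \S\ref{s:stat} was chosen to make the proofs short and is not suitable for moderate $n$. Power is compared only to first order. Finally, under asymptotic linearity alone, including means with only two moments, the admissible growth of $N$ in Theorem~\ref{t:general}(a) depends on the populations.

\appendix

\section{Properties of the walk}

In this section $C$ and the implied constants depend only on $q$.

\begin{lemma}\label{l:map}
Let $\rho|v|\le1/2$ and $\sigma(z)=[1-\exp\{(|z|^2-\rho^2)/2\}]_+$. Then
\begin{align}
\psi_v(z)&=z+\sigma(z)\{1+O(\rho|v|)\}v&&(z\in\R^q),\label{e:global}\\
\psi_v(z)&=z+v-\tfrac12vv^\T z+O(\rho^2|v|^3+e^{-\rho^2/4})&&(|z|\le\rho/2).\label{e:local}
\end{align}
\end{lemma}

\begin{proof}
We may assume $|z|<\rho$. Regard $y$ in \eqref{e:map} as a function of $\lambda=|v|$, with $y(0)=x$. Differentiation gives $y'=\sigma_\lambda/(1+\lambda y)$, where $\sigma_\lambda=1-\phi(h)/\phi(y)$ and $\sigma_0=\sigma(z)$. Hence $0\le y'\le2$ and $|(\log\sigma_\lambda)'|\le2\rho$, which gives \eqref{e:global}.

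If $|z|\le\rho/2$, then $|y-x|\le2\lambda\le1/\rho$ implies $h^2-y^2\ge3\rho^2/4-2\ge\rho^2/2$. Thus $y'=1-\lambda x+O(\lambda^2\rho^2+e^{-\rho^2/4})$, and integration gives \eqref{e:local}.
\end{proof}

\begin{lemma}\label{l:walk}
Let $\xi_1,\ldots,\xi_B$ be independent copies of $\xi$, where $|\xi|\le B^{1/2}\rho^{-3}$. Put $b=E\xi$, $\beta=B^{1/2}|b|$ and
\[
\omega=\min\bigl\{1,\ \|E\xi\xi^\T-I\|+(B^{-1/2}E|\xi|^3)^{1/2}+B^{-1}\bigr\}.
\]
\begin{enumerate}
\item[(a)] If $\beta\le1$, then $\W=\kappa B^{-1/2}\sum_t\xi_t+\rho^{-1/2}\zeta+\epsilon$, where $\zeta\sim\gamma$ is a function of $(S_0,S')$ and $E\min(1,|\epsilon|)\le C\rho^3\omega$.
\item[(b)] If $\beta\le1$, then $\W$ has density $1+\kappa B^{1/2}b^\T z+\varrho(z)$ relative to $\gamma$, where $\int|\varrho|\,d\gamma\le C\rho^5\beta(\omega+\beta)$.
\item[(c)] If $B\to\infty$, $b/|b|\to e$ and $\beta/\{\rho^2(1+E|\xi|^2)\}\to\infty$, then $\pr(|\W|\ge\rho/5)\to1$ and $\W/|\W|\to e$ in probability.
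\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathsf K_t$ be the transition kernel of step $t$. By \eqref{e:push}, $\gamma\mathsf K_t=(1+u_t^{-1/2}b^\T a)\gamma$. Telescoping gives
\begin{equation}\label{e:tele}
\gamma\mathsf K_1\cdots\mathsf K_B-\gamma=\sum_tu_t^{-1/2}\{(b^\T a)\gamma\}\mathsf K_{t+1}\cdots\mathsf K_B .
\end{equation}
We shall use $\sum_tu_t^{-1/2}\le2B^{1/2}$ and $\sum_tu_t^{-1}\le\rho$.

Let $E_t$ refer to the walk restarted at time $t$ with $S_t\sim\gamma$. For that walk, the same telescoping shows that the law of $S_B$ is within $C\beta$ of $\gamma$ in total variation. By induction, the law of each $S_i$ with $i\ge t$ is at most $\prod_{i'}(1+\rho|b|u_{i'}^{-1/2})\gamma\le e^{2\rho\beta}\gamma$. If $\beta\le1$, it follows that $|S_i|>\rho/2$ has probability at most $CB^{-3}$.

(a) Let $\hat S_t=u_B^{-1/2}(u_t^{1/2}S_t+\sum_{i>t}\xi_i)$. We claim that
\begin{equation}\label{e:lin}
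E_t\min(1,|S_B-\hat S_t|)\le C\rho^3\omega\qquad(0\le t\le B).
\end{equation}
Assume $\omega<1$. Restrict all expectations to the event $|S_t|<\rho$, whose complement has probability at most $C/B$. On this event $|S_i|<\rho$ for all $i\ge t$. By Lemma~\ref{l:map} and the tail bound just proved, $r_i=S_i-S_{i-1}-v_i+v_iv_i^\T S_{i-1}/2$ satisfies
\[
E_t|r_i|\le C(\rho^2u_i^{-3/2}E|\xi|^3+B^{-3}).
\]
Moreover,
\[
u_i^{1/2}S_i-u_{i-1}^{1/2}S_{i-1}-\xi_i=\frac{(I-E\xi\xi^\T)S_{i-1}}{2u_i^{1/2}}+\frac{(E\xi\xi^\T-\xi_i\xi_i^\T)S_{i-1}}{2u_i^{1/2}}+O(\rho u_i^{-3/2})+u_i^{1/2}r_i .
\]
Sum over $i>t$ and divide by $u_B^{1/2}$. The second terms on the right are martingale differences, and $E|\xi|^4\le B^{1/2}E|\xi|^3$. The four sums therefore have expected norms at most $C$ times
\[
\rho\|E\xi\xi^\T-I\|,\qquad\rho^{3/2}(B^{-1/2}E|\xi|^3)^{1/2},\qquad\rho^{3/2}B^{-1},\qquad\rho^3B^{-1/2}E|\xi|^3+B^{-2}.
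\]
This proves \eqref{e:lin}. Taking $t=0$ gives (a), since $(1-\rho^{-2})B/u_B=\kappa^2$ and $(1-\rho^{-2})u_0/u_B+\rho^{-2}=1/\rho$.

(b) For measurable $f$ with $|f|\le1$, let $\tilde f(z)=Ef\{(1-\rho^{-2})^{1/2}z+S'/\rho\}$. Its first and second derivatives are bounded by $C\rho$ and $C\rho^2$. By \eqref{e:tele},
\[
Ef(\W)-\int f\,d\gamma=\sum_tu_t^{-1/2}b^\T E_t\{a(S_t)\tilde f(S_B)\}.
\]
We apply in turn \eqref{e:lin}, Gaussian integration by parts in $S_t$, and \eqref{e:lin} with the total variation bound:
\begin{align*}
E_t\{a(S_t)\tilde f(S_B)\}&=E_t\{S_t\tilde f(\hat S_t)\}+O(\rho^5\omega)\\
&=(u_t/u_B)^{1/2}E_t\nabla\tilde f(\hat S_t)+O(\rho^5\omega)\\
&=(u_t/u_B)^{1/2}\int\nabla\tilde f\,d\gamma+O(\rho^5\omega+\rho\beta).
\end{align*}
Now $\int\nabla\tilde f\,d\gamma=\int z\tilde f\,d\gamma=(1-\rho^{-2})^{1/2}\int zf\,d\gamma$. Summing over $t$ and taking the supremum over $f$ gives (b).

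(c) Fix a unit vector $f$ with $f^\T e>0$. By \eqref{e:global}, for large $B$,
\begin{align*}
E[\exp\{-f^\T(S_t-S_{t-1})\}\mid S_{t-1}]&\le1-\sigma(S_{t-1})\{u_t^{-1/2}f^\T b-C\rho u_t^{-1}E|\xi|^2\}\\
&\le1-c_f\,\sigma(S_{t-1})\beta/B,
\end{align*}
where $c_f>0$. Thus $\exp(-f^\T S_t)$ is a supermartingale, and $\min_tf^\T S_t\ge-O_P(1)$. Take $f=e$, and take $f$ proportional to $\vartheta e\pm e'$, where $\vartheta>0$ is small and $e'$ runs through an orthonormal basis of $e^\perp$. Uniformly in $t$, this gives
\begin{equation}\label{e:cone}
e^\T S_t\ge-O_P(1),\qquad|{e'}^\T S_t|\le\vartheta e^\T S_t+O_P(1).
\end{equation}
On the ball of radius $\rho/2$ we have $\sigma\ge1/2$. The walk therefore stays in that ball throughout with probability at most $\exp(\rho-c_e\beta/2)$, which tends to zero. At the first time it is outside, \eqref{e:cone} gives $e^\T S_t\ge\rho/3$ with probability tending to one. From such a state, $e^\T S_B<\rho/4$ has probability at most $\exp(-\rho/12)$ by the supermartingale property. Since $\vartheta$ is arbitrary in \eqref{e:cone}, (c) follows.
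\end{proof}

The next lemma is the reason for the second pass. Write $\|\cdot\|_1$ for the $L^1$ norm under $\gamma$ or $\gamma^L$.

\begin{lemma}\label{l:second}
Let $\bG$ have density $p$ relative to $\gamma^L$, and let $G=\W(\bG)$. For every Borel set $\mathcal A$, $|\pr(G\in\mathcal A)-\gamma(\mathcal A)|\le\|p-1\|_1$. Suppose further that $\mathcal A=-\mathcal A$ and
\[
p(\bz)=1+\sum_r\chi_r(z_r)+o(\bz)+\mathcal R(\bz),
\]
where all terms are integrable, $\int\chi_r\,d\gamma=0$ and $o(-\bz)=-o(\bz)$. Then $|\pr(G\in\mathcal A)-\gamma(\mathcal A)|\le\|\mathcal R\|_1$.
\end{lemma}

\begin{proof}
Let $f(\bz)=\pr\{\W(\bz)\in\mathcal A\}$. Projection onto a centred ball preserves symmetry, so $\int f\,d\gamma^L=\gamma(\mathcal A)$ by Lemma~\ref{l:exact}. This gives the first claim.

If $\mathcal A=-\mathcal A$, then $f$ is even, because $\psi_{-v}(-z)=-\psi_v(z)$. Hence $\int fo\,d\gamma^L=0$. Let $f_r(z)$ be the integral of $f$ over the other coordinates when $z_r=z$; it is also even. Lemma~\ref{l:exact}, with the $r$th input uniform on $\{z,-z\}$ and the others Gaussian, gives $\{f_r(z)+f_r(-z)\}/2=\gamma(\mathcal A)$. Thus $f_r$ is constant, and $\chi_r$ contributes nothing.
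\end{proof}

Given the pilot and the random number used to break ties in Step 4, the event $F_n\le x$ has the form $G\in\mathcal A$, with $\mathcal A=-\mathcal A$ when $j=2$. If $G$ has law $\gamma$ given the pilot, then $F_n$ is uniform. Lemma~\ref{l:second}, applied given the pilot, therefore bounds $|H_{F_n}-U|$.

\section{Proof of Theorem \ref{t:exact}}

Composing $\Pi$ with independent uniform permutations within the blocks does not change its law. It suffices, then, to fix the data and permute within blocks. This leaves unchanged the pilot, the case in Step 3, and the values and blocks of the outliers.

In case (i) the inputs are independent. They have mean zero, because every $\bar x_i$ has the pooled block average as its expectation and $\sum_iD_i=0$. So $\bG\sim\gamma^L$ by Lemma~\ref{l:exact}. In cases (ii) and (iii) each outlier falls in group $i$ with probability proportional to $m_i$, independently for different blocks. The density minus one is linear in $W_i$ for each outlier, and $\sum_im_iW_i=0$. So again $\bG\sim\gamma^L$. Case (iv) is immediate. This proves that $R_{F_n}=U$.

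For the bound, condition on the pilot. The measure $\min_iP_i$ has mass $1-\epsilon$ with $\epsilon\le\Delta_0$. Generate each observation from its normalization with probability $1-\epsilon$, and otherwise from the normalized remainder of $P_i$, in which case call the observation exceptional. If none is exceptional, the blocks are exchangeable and $F_n$ is uniform. This gives the bound $n\Delta_0$.

Suppose exactly one observation is exceptional. Condition on the ordered contents of its block and the unordered contents of the others. In case (i) the $G_r$ are independent and all but one have law $\gamma$. In case (ii) the density minus one is odd. In case (iii) at least one outlier has a random group as above, so $\bG\sim\gamma^L$. By Lemma~\ref{l:second}, $F_n$ is uniform in every case when $j=2$. Two or more exceptional observations occur with probability at most $(n\Delta_0)^2$. \qed

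\section{Proof of Theorem \ref{t:main}}

Under the support assumption there are no outliers, and given the pilot the inputs are independent with mean zero. The last claim then follows from Lemma~\ref{l:exact}.

For the main bound we may assume that $\varepsilon=\varepsilon_n\le1$. We may also assume that $n$ exceeds a constant, since Theorem~\ref{t:exact} covers bounded $n$. Constants now depend only on $k,d,s,\Lambda$, and $\lesssim$ denotes inequality up to a factor $CL^C$. Put $c_0=\min(s-2,1)/2$.

\subsection*{The pilot}
Call the pilot good if every coordinate of every $\tilde\mu_i-\mu_i$ is at most $4\Lambda^{1/s}$ in absolute value. A given coordinate of one observation deviates by more than this with probability at most $1/16$. Hence the pilot is bad with probability at most $kd\,2^{-n/(\Lambda L)}$. By Theorem~\ref{t:exact}, bad pilots contribute at most $C(e^{-\sqrt n}\Delta_0)^j$ to the error.

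Let $\Omega^\circ=\sum_i(L/m_i)D_i\Sigma_iD_i^\T$, whose eigenvalues are bounded away from zero. For independent centred variables and $1\le p\le2$, $E|\sum Y_t|^p\le2\sum E|Y_t|^p$ (von Bahr and Esseen, 1965). Apply this with $p=\min(s/2,2)$ to the pilot covariances. Raising eigenvalues to $1/L$ is the Frobenius projection onto a convex set containing $\Omega^\circ$. Therefore, for some $c>0$,
\begin{equation}\label{e:pilot}
E\|\tilde\Omega-\Omega^\circ\|\le Cn^{-c},\qquad E\|A\|^{2s}\le C+CL^sn^{-c}\le C.
\end{equation}

\subsection*{The truncation bias}
Condition on a good pilot. Then $x=X-\tilde\mu_k$, and $w\le C\|A\|n^{-1/2}\lesssim n^{-1/2}$. Let $\pi_i\le C\tau^{-s}$ be the probability that an observation of group $i$ is an outlier. Let $\nu_i$ be the law of $x$ in group $i$, restricted to $|x|>\tau$ and divided by $1-\pi_i$. Put $\bar\nu=\sum_i|\nu_i-\nu_k|$.

On the outlier region, $|\nu_i-\nu_k|$ is at most the translate of $2|P_i-P_k|+4|\pi_i-\pi_k|P_k$, and $|\pi_i-\pi_k|$ is at most the mass of $|P_i-P_k|$ there. An outlier has $|X-\mu_k|>n^{1/4}$ and $|x|\le2|X-\mu_k|$. With Condition~\ref{c:mom}, this gives
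\begin{equation}\label{e:tail}
n^{1-s/2}\int|x|^s\,d\bar\nu\le C\min(\varepsilon,n^{1-s/2}).
\end{equation}

Let $\mu_i'$ be the mean of $x$ in group $i$ given $|x|\le\tau$. Define a vector measure and two vectors by
\[
\varsigma(dx)=LB\sum_im_iW_ix\,\nu_i(dx),\qquad\delta_0=LB\sum_im_iW_i\mu_i',\qquad\delta_1=\varsigma(\R^d).
\]
Since $\sum_im_iW_i=0$, we may replace $\nu_i$ by $\nu_i-\nu_k$ in $\varsigma$. Hence $|\varsigma|(dx)\le nw|x|\bar\nu(dx)$. Also $\mu_i'+\int x\,d\nu_i=(\mu_i-\tilde\mu_k)\{1+\nu_i(\R^d)\}$, so the same subtraction gives
\[
|\delta_0+\delta_1|\le Cnw\{\max\nolimits_i|\mu_i-\mu_k|+\bar\nu(\R^d)\}.
\]
The measure $\bar\nu$ is carried by $|x|>\tau$, and $n^{1/2}\lesssim\tau$. From \eqref{e:tail} we conclude that
\begin{equation}\label{e:delta}
|\delta_0+\delta_1|\lesssim n^{-1/2}\varepsilon,\qquad|\delta_0|+|\delta_1|\lesssim\min(\varepsilon,n^{-c_0}).
\end{equation}

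\subsection*{The first pass}
Given that there is no outlier, the inputs are independent and identically distributed, and their mean $b$ satisfies $\kappa(LB)^{1/2}b=\delta_0$. In particular $\beta\le1$. By Lemma~\ref{l:walk}(b), the $G_r$ are independent with density $1+\chi$, where
\begin{equation}\label{e:chi}
\chi(z)=L^{-1/2}\delta_0^\T z+\varrho(z),\qquad\|\chi\|_1\lesssim\min(\varepsilon,n^{-c_0}),\qquad\|\varrho\|_1\lesssim\varepsilon\bar\omega,
\end{equation}
and $\bar\omega=\omega+n^{-c_0}$.

Conditioning on $|x|\le\tau$ changes each $\Sigma_i$ by $O(\tau^{2-s})$. Thus
\[
\|E\xi\xi^\T-I\|\le L\|\tilde\Omega-\Omega^\circ\|+CL\tau^{2-s}+|b|^2,\qquad B^{-1/2}E|\xi|^3\lesssim n^{-1/2}\tau^{(3-s)_+}\lesssim n^{-c_0}.
\]
By \eqref{e:pilot}, for some $c>0$,
\begin{equation}\label{e:omega}
E\{\bar\omega\,1(\text{good pilot})\}\le Cn^{-c}.
\end{equation}

\subsection*{Cancellation}
Let $\pi_0$ be the probability of no outlier. The probability that a specified observation of group $i$ is the only outlier and lies in $dx$ is $\pi_0\nu_i(dx)$, and similarly for pairs. Summing over the cases in Step 3, the density of $\bG$ given the pilot is
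\[
p(\bz)=1+\pi_0\Bigl[\prod_r\{1+\chi(z_r)\}-1+I_1(\bz)-I_2(\bz)\Bigr].
\]
Here, using $\int M\,d\gamma^L=0$,
\begin{align*}
I_1&=\delta_1^\T\bar z-E_1,& E_1&=\int1(w|x||\bar z|>1)\,\bar z^\T\varsigma(dx),\\
I_2&=\frac{LB-1}{2LB}\Bigl(\delta_1^\T M\delta_1-E_2+\int E_2\,d\gamma^L\Bigr),& E_2&=\iint1(2w^2|x||x'|\|M\|>1)\,\varsigma(dx)^\T M\varsigma(dx').
\end{align*}
Under $\gamma^L$, both $\bar z$ and $M=\bar z\bar z^\T-L^{-1}\sum_rz_rz_r^\T$ have $s$th moments bounded uniformly in $L$. The inequality $y1(y>1)\le y^s$ and \eqref{e:tail} give
\[
\|E_1\|_1\le Cnw^s\int|x|^s\,d\bar\nu\le C\|A\|^s\varepsilon,\qquad\|E_2\|_1\le C\|A\|^{2s}\varepsilon^2 .
\]
These two bounds carry no logarithmic factor.

Write $p=1+\pi_0(\mathcal L+\mathcal R)$, where
\[
\mathcal L=\sum_r\chi(z_r)+I_1=(\delta_0+\delta_1)^\T\bar z+\sum_r\varrho(z_r)-E_1 .
\]
By \eqref{e:delta} and \eqref{e:chi},
\[
\|\mathcal L\|_1\le C\varepsilon(\|A\|^s+L^C\bar\omega).
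\]
It remains to bound $\mathcal R$. In the expansion of the product, the terms of degree at least three have total norm at most $C(L\|\chi\|_1)^3\lesssim\varepsilon^2\bar\omega$. The terms of degree two sum to $\delta_0^\T M\delta_0/2$, up to an error of norm $\lesssim\varepsilon^2\bar\omega$. By \eqref{e:delta},
\[
\Bigl\|\delta_0^\T M\delta_0-\frac{LB-1}{LB}\,\delta_1^\T M\delta_1\Bigr\|_1\le C|\delta_0+\delta_1|(|\delta_0|+|\delta_1|)+\frac{C|\delta_1|^2}{LB}\lesssim\varepsilon^2\bar\omega .
\]
Therefore
\[
\|\mathcal R\|_1\le C\varepsilon^2(\|A\|^{2s}+L^C\bar\omega).
\]

The function $I_1$ is odd and $\int\chi\,d\gamma=0$. By Lemma~\ref{l:second}, the conditional error is at most $\|\mathcal L\|_1+\|\mathcal R\|_1$ in general, and at most $\|\mathcal R\|_1$ when $j=2$. Averaging over good pilots with \eqref{e:pilot} and \eqref{e:omega} gives $C\varepsilon^j$. Under $\mathcal H_\mu$ we have $\varepsilon\le C\Delta n^{1-s/2}$, which gives \eqref{e:main}. \qed

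\section{Proof of Proposition \ref{p:power}}

The bounds on the pilot did not use equality of means. Hence the pilot is good with probability tending to one, and $\tilde\Omega-\Omega_n\to0$ in probability. For a good pilot the mean of $x$ is $O(n^{1/4})$ in every group, so an outlier occurs with probability $O(n\tau^{-s})=o(1)$.

(a) Apply Lemma~\ref{l:walk}(a) to each string, given a good pilot and no outlier. The variables $\zeta$ of different strings are independent, and the $L$ remainders sum to $o_P(1)$ by \eqref{e:omega}. Thus
\[
L^{-1/2}\sum_rG_r=\kappa LB^{1/2}A\sum_iD_i\bar X_i'+o_P(1),
\]
where $\bar X_i'$ is the average of group $i$ over all blocks. Since $\kappa LB^{1/2}\sim n^{1/2}$ and $nE|\bar X_i'-\bar X_i|^2\to0$, the right side is $AV_n+o_P(1)$.

If $\bG$ had law $\gamma^L$, the projections in the second pass would be inactive with probability tending to one. Lemma~\ref{l:walk}(a), with $\beta=0$ and $\omega=O(L^{-1/4})$, would then give $G-L^{-1/2}\sum_rG_r=o_P(1)$. The preceding proof shows that the law of $\bG$ is within $o(1)$ of $\gamma^L$ in total variation, so this conclusion does hold. Hence $\tilde\Omega^{1/2}G-V_n\to0$.

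By continuity of $g$ and P\'olya's theorem, $K(\cdot\,;\Omega',\eta')$ converges uniformly to $K(\cdot\,;\Omega,\eta)$ as $(\Omega',\eta')\to(\Omega,\eta)$. Since $V_n$ is tight, $F_n-K_n\to0$. Convergence to zero in probability passes to contiguous sequences.

(b) Given a good pilot with $\tilde\Omega$ close to $\Omega_n$, and no outlier, the inputs satisfy $c\le|b|\lesssim n^{1/4}$ and $E|\xi|^2\le C+|b|^2$. The angle between $b$ and $A\sum_iD_i\mu_i$ tends to zero. Pass to a subsequence along which their direction has a limit $e$.

By Lemma~\ref{l:walk}(c), the direction of $G_1$ tends to $e$, and $|G_1|\ge(\log B)/5$ with probability tending to one. This exceeds the projection radius $r=L^{1/2}(\log L)^{-3}$ of the second pass. The projected inputs to that pass therefore have mean $r\{e+o(1)\}$ and second moment at most $r^2$. A second application of Lemma~\ref{l:walk}(c) completes the proof. \qed

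\section{Proof of Theorem \ref{t:lower}}

Let $r\ge1$ be a constant to be chosen. Let $\delta_y$ be the point mass at the vector $y$ with $l$th coordinate $rn_i^{1/2}$ and other coordinates zero. For complex $a$ and $\lambda$ put
\[
Q_{a,\lambda}=(1+an_i^{-1/2}x_l)P_0+(\lambda/n_i)(\delta_y-P_0).
\]
Let $f_n(a,\lambda)$ be the integral of $\varphi_n$ when each observation of group $i$ is given the measure $Q_{a,\lambda}$ and the others have law $P_0$. This is a polynomial. By the Cauchy--Schwarz inequality, $Q_{a,\lambda}$ has total variation at most $(1+|a|^2/n_i)^{1/2}+2|\lambda|/n_i$. Hence
\[
|f_n(a,\lambda)|\le\exp(|a|^2/2+2|\lambda|).
\]
By Cauchy's estimates, each partial derivative of $f_n$ is bounded on compact sets, uniformly in $n$ and $r$. By Vitali's theorem, $\mathcal P$ is analytic and $\partial_a^pf_n(0,0)\to\mathcal P^{(p)}(0)$.

The measure $Q_{-r\lambda,\lambda}$ has mean zero. Put $h_n(\lambda)=f_n(-r\lambda,\lambda)$. Then
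\[
h_n^{(p)}(0)=(-r)^p\partial_a^pf_n(0,0)+O(r^{p-1}),
\]
so we can fix $r$ such that $|h_n^{(p)}(0)|\ge2$ for all large $n$.

Let $\lambda_n=c_1\delta n^{1-s/2}$. For $0\le\lambda\le\lambda_n$ and large $n$, $Q_{-r\lambda,\lambda}$ is a probability measure that is at least $P_0/2$, and
\[
\int(1+|x|^s)\,|Q_{-r\lambda,\lambda}-P_0|(dx)\le C_r\lambda n^{s/2-1}\le\delta/k
\]
if $c_1$ is small. These populations satisfy $\mathcal H_\mu$, Condition~\ref{c:mom} and $\Delta\le\delta$.

Since $\lambda_n\to0$ and $h_n^{(p+1)}$ is uniformly bounded on $[0,1]$, we have $|h_n^{(p)}|\ge1$ on $[0,\lambda_n]$ for large $n$. The $p$th difference of $h_n-\alpha$ at zero with step $\lambda_n/p$ is therefore at least $(\lambda_n/p)^p$ in absolute value. It is also at most $2^p\sup_{[0,\lambda_n]}|h_n-\alpha|$, which proves the bound. \qed

\section{Proof of Theorem \ref{t:general}}

Exchanges of whole batches within blocks are permutations of the data, so the proof that $R_{F_n}=U$ is unchanged. For the rest we apply Theorem~\ref{t:main} and Proposition~\ref{p:power}, at sample size $N$, to variables $Y^\circ$ that rarely differ from $Y$. Write $\theta$ for the common parameter and $\hat\theta_m$ for the estimator based on $m$ observations from a given group.

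\subsection*{Part (a)}
Under Condition~\ref{c:lin}, $Y-\ell^{1/2}\theta$ converges in law to $N(0,\Sigma_i)$. Obtain $Y^\circ$ by setting this difference to zero when its norm exceeds a threshold. If the threshold grows slowly enough with $\ell$, then $\pr(Y^\circ\ne Y)\to0$, and $Y^\circ-\ell^{1/2}\theta$ has mean tending to zero, covariance tending to $\Sigma_i$ and bounded third absolute moment.

Let $N$ grow so slowly that $N\pr(Y^\circ\ne Y)\to0$, that $N|EY^\circ-\ell^{1/2}\theta|\to0$, and that the norms of the $N$ remainders in Condition~\ref{c:lin} sum to $o_P(1)$. With $s=3$ we then have $\varepsilon_N\to0$ for the $Y^\circ$, and
\begin{equation}\label{e:batch}
N^{1/2}\sum_iD_i\bar Y_i^\circ=V_n+o_P(1).
\end{equation}
Both claims follow.

\subsection*{Part (b)}
We first show that for odd $m$ there are variables $\theta_m^\circ$ such that, with $\zeta_m=m^{1/2}(\theta_m^\circ-\theta)$ and constants $a_p$ depending on the group,
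\begin{equation}\label{e:reg}
\begin{gathered}
\pr(\theta_m^\circ\ne\hat\theta_m)=O(m^{1-s}),\qquad E\theta_m^\circ=\theta+\sum_{p=1}^Ja_pm^{-p}+O(m^{-s/2}),\\
E|\zeta_m|^s=O(1),\qquad E\{|\zeta_m|^s1(|\zeta_m|>\log m)\}=O(m^{1-s/2}).
\end{gathered}
\end{equation}

In case (i), let $h^\circ$ be a compactly supported function with $\lceil s\rceil$ continuous derivatives that agrees with $h$ near $\mu_i$. Put $\theta_m^\circ=h^\circ(\bar X)$, so that $|\zeta_m|\le Cm^{1/2}|\bar X-\mu_i|$. The Fuk--Nagaev inequality (Nagaev, 1979, \S1), applied to each coordinate with truncation at a small multiple of $y$, gives
\[
\pr(m|\bar X-\mu_i|>y)\le Cm\,\pr(|X-\mu_i|>cy)+Ce^{-cy^2/m}+C(my^{-s})^2\qquad(y>0).
\]
Taking $y$ of order $m$ gives the first statement in \eqref{e:reg}, and integrating gives the last two. For the second, expand $h^\circ$ about $\mu_i$ to order $\lceil s\rceil-1$, with remainder at most $C|\bar X-\mu_i|^s$. The moments of $\bar X-\mu_i$ that occur are polynomials in $1/m$ without constant term.

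In case (ii), write the observations as quantile transforms of uniform variables, and let $U_m$ be the median of the latter. Obtain $\theta_m^\circ$ by applying to $U_m$ a function with $\lceil s\rceil$ continuous derivatives on $[0,1]$ that agrees with the quantile function near $1/2$. Hoeffding's inequality gives $\pr(|U_m-1/2|>y)\le2e^{-2my^2}$, which proves all but the second statement. That one follows by Taylor expansion. Indeed, the odd central moments of $U_m$ vanish, and the even ones are rational in $m$:
\[
E(U_m-1/2)^{2p}=4^{-p}\prod_{t=1}^p\frac{2t-1}{m+2t}.
\]

Now form $Y^\circ$ from $\theta^\circ$ in the way that $Y$ is formed from $\hat\theta$. Since $N\sim(\log n)^5$, replacing every $Y$ by $Y^\circ$ changes probabilities by $O(N\ell^{1-s})=o(n^{2-s})$.

The variable $Y^\circ-\ell^{1/2}\theta$ is a fixed linear combination of boundedly many variables $\zeta_m$ with $3^{-J}\ell\le m\le\ell$. It therefore has bounded $s$th moment, and by the choice of the $c_r$ its mean is $O(\ell^{(1-s)/2})$. It differs from $\ell^{-1/2}\sum f_i(X_{it})$, summed over the batch, by a remainder that tends to zero in probability. By uniform integrability the remainder also tends to zero in mean square. Hence Condition~\ref{c:mom} holds for the $Y^\circ$ for large $n$, with a suitable $\Lambda$. The remainders are independent across batches and have mean $o(N^{-1/2})$, which proves \eqref{e:batch}.

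Finally, $N^{1/4}/\log\ell\to\infty$, so the last statement in \eqref{e:reg} gives
\[
\varepsilon_N=O\bigl\{N\ell^{(1-s)/2}+(N\ell)^{1-s/2}+e^{-\sqrt N}\bigr\}=O(n^{1-s/2}).
\]
Theorem~\ref{t:main} and Proposition~\ref{p:power}(a) complete the proof. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 170--176.

Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.} 27, 1115--1122.

Beran, R. (1988). Prepivoting test statistics: a bootstrap view of asymptotic refinements. \emph{J. Amer. Statist. Assoc.} 83, 687--697.

Chung, E. and Romano, J. P. (2013). Exact and asymptotically robust permutation tests. \emph{Ann. Statist.} 41, 484--507.

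Chung, E. and Romano, J. P. (2016). Multivariate and multiple permutation tests. \emph{J. Econometrics} 193, 76--91.

Fogarty, C. B. (2021). Prepivoted permutation tests. arXiv:2102.04423.

Hall, P. and Jing, B.-Y. (1995). Uniform coverage bounds for confidence intervals and Berry--Esseen theorems for Edgeworth expansion. \emph{Ann. Statist.} 23, 363--375.

Janssen, A. (1997). Studentized permutation tests for non-i.i.d.\ hypotheses and the generalized Behrens--Fisher problem. \emph{Statist. Probab. Lett.} 36, 9--21.

Liu, Y. P., Sah, A. and Sawhney, M. (2021). A Gaussian fixed point random walk. arXiv:2104.07009.

Martinez-Taboada, D. and Ramdas, A. (2026). Gaussian-efficient testing by betting on the mean of bounded data. arXiv:2608.21694.

Ming, J., Ramdas, A., Shen, Y., Wang, R. and Waudby-Smith, I. (2026). A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661.

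Nagaev, S. V. (1979). Large deviations of sums of independent random variables. \emph{Ann. Probab.} 7, 745--789.

Romano, J. P. (1990). On the behavior of randomization tests without a group invariance assumption. \emph{J. Amer. Statist. Assoc.} 85, 686--692.

Romano, J. P. and Wolf, M. (2000). Finite sample nonparametric inference and large sample efficiency. \emph{Ann. Statist.} 28, 756--778.

Schucany, W. R., Gray, H. L. and Owen, D. B. (1971). On bias reduction in estimation. \emph{J. Amer. Statist. Assoc.} 66, 524--533.

von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36, 299--303.

Vor\'a\v cek, V. and Orabona, F. (2025). STaR-Bets: sequential target-recalculating bets for tighter confidence intervals. arXiv:2505.22422.

Waudby-Smith, I. and Ramdas, A. (2024). Estimating means of bounded random variables by betting. \emph{J. R. Stat. Soc. B} 86, 1--27.

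\endgroup
\end{document}
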